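\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\,d\mathrm{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\Large \bf Nonlinear Gravitational Waves Without Symmetry:\\[2pt] Their Growth and Effects}
\vskip 0.8cm
\begin{quote}
{\bf Abstract}~{\footnotesize The second-order plane wave of Aldrovandi, Pereira, da Rocha and Vu grows linearly with distance, but that growth can be removed by a change of coordinates. We determine the growth that cannot, for exact solutions with no symmetry. If waves of amplitude $\eps$ and frequency $\omega$ fill a fraction $f$ of a spacetime cube of size $R$, with $1\le\omega R\le1/\eps$, then in every uniformly nondegenerate chart the metric differs from that of Minkowski by at least a constant times $f(\eps\omega R)^2$. This order is optimal. At fixed $f$, and however strong the field, no such chart extends beyond a size of order $1/\eps\omega$. Bounded vacuum metrics that are almost periodic or statistically homogeneous are consequently flat. The proof rests on estimates for the strain and convergence of free particles that remain valid in the presence of caustics.}
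\end{quote}

\section{Introduction}

Gravitational waves were first inferred from the orbit of a binary pulsar, and have since been detected directly. Their propagation is almost always described by the linearized field equation. Yet the waves carry energy, and energy gravitates, so that an exact wave must sooner or later depart from the linear one. It is natural to ask what form this departure takes, how soon it occurs, and how much of it is independent of the coordinates.

Aldrovandi, Pereira, da Rocha and Vu~\cite{APRV} addressed the problem by solving the second-order equation for a monochromatic plane wave in harmonic coordinates. They found a term of doubled frequency whose amplitude grows linearly with distance, and attributed to it a longitudinal oscillation of free particles. The expansion was continued to higher orders in Ref.~\cite{AKP}. Briscese and Santini~\cite{BS} traced the growth found in harmonic coordinates to the gauge, and Misyura~\cite{Mis} verified that the second-order tidal field is transverse. Harte~\cite{Harte}, working in Rosen coordinates, exhibited a different term, quadratic in the distance. It overtakes a linear wave of amplitude $\eps$ after about $\eps^{-1/2}$ wavelengths, and the coordinates fail after about $\eps^{-1}$ wavelengths. All these results concern plane waves in particular gauges.

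Much less is known without symmetry. The short-wave theory~\cite{Isaacson,Burnett,GW,HL} describes the effective energy of the waves in a limit of infinite frequency, under assumptions on the derivatives of the metric components. The theorems that exclude periodic solutions require a closed~\cite{Gal84} or an asymptotically flat~\cite{BST,AS} space. Neither approach says how far a given exact wave, in a finite region and in an arbitrary chart, must be from Minkowski spacetime.

The present paper answers that question up to constant factors. We prove that the two scales seen by Harte are limits for every wave train, whatever its directions, polarizations and wavefronts. No expansion is made, the field need not be weak, and the chart is subject to no gauge condition. The argument goes through the effects of the waves on free particles: the waves strain a cloud of particles, the strain makes the cloud converge, and a nearly flat metric leaves room for only a small convergence.\footnote{That gravitational wave energy shows itself through focusing is an old idea, due in particular to Penrose~\cite{Penrose}.}

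We use signature $(-+++)$, and units in which Newton's constant and the speed of light equal one. All metrics are smooth.

\section{Plane Waves}

The results of this section are essentially known~\cite{BPR,MTW,BS,Mis,Harte}. They identify the term we wish to generalize.

\subsection{Exact Wave Equation}

With $u=t-z$ and $v=t+z$, the metric
\be
ds^2=-du\,dv+L(u)^2\left(e^{2\beta(u)}dx^2+e^{-2\beta(u)}dy^2\right)
\label{rosen}
\ee
solves the vacuum equation if and only if
\be
L''+\beta'^2L=0.
\label{Leq}
\ee
In the orthonormal frame adapted to $t,x,y,z$, its curvature components are constant multiples of
\be
A=\beta''+2\beta'L'/L.
\label{curv}
\ee
Particles at rest are freely falling, and their separation along $z$ is constant. There is thus no longitudinal effect at any order.

The functions $u$, $x$, $y$ and $\bar v=v/L$ are harmonic. Let ${\mathfrak g}^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$, with the determinant computed in the coordinates $(\bar v\pm u)/2$, $x$, $y$. Its nonvanishing components are
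\be
{\mathfrak g}^{u\bar v}=-2L^2,\qquad
{\mathfrak g}^{\bar v\bar v}=4\bar vLL',\qquad
{\mathfrak g}^{xx}=Le^{-2\beta},\qquad
{\mathfrak g}^{yy}=Le^{2\beta}.
\label{gothic}
\ee

\subsection{Second--Order Waves}

For the complex profile $\beta=\eps e^{-i\omega u}$, Eq.~(\ref{Leq}) gives $L=1-\beta^2/4+\dots$. The second-order parts of ${\mathfrak g}^{u\bar v}$ and ${\mathfrak g}^{\bar v\bar v}$ are then $-\beta^2\eta^{u\bar v}/2$ and $2i\omega\bar v\beta^2$. This is the solution of Ref.~\cite{APRV}, with the arbitrary linear function appearing there taken to be $\bar v$, and up to a solution of the homogeneous equation in the transverse components. The factor $\bar v$ disappears on returning to the coordinate $v$.

For the real profile $\beta=\eps\cos\omega u$, on the other hand, with $L(0)=1$ and $L'(0)=0$,
\be
L=1-\frac{\eps^2}{4}\left(\omega^2u^2-\sin^2\omega u\right)+O(\eps^4).
\label{real}
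\ee
The term $\eps^2\omega^2u^2$ comes from the mean value of $\beta'^2$, which a complex profile misses. We will show that a term of this size is present for every wave, in every chart.

\section{Waves of General Form}

\subsection{Amplitude and Frequency}

Amplitude and frequency are relative to an observer. We therefore fix a smooth, future-directed, unit timelike field $T$, and denote by $|\cdot|_T$ the norms defined by the Riemannian metric
\be
(g_T)_{\mu\nu}=g_{\mu\nu}+2T_\mu T_\nu.
\ee
Let $\Rm$ be the Riemann tensor, and let $0<\eps\le1$ and $\omega>0$. An event $x$ is called a {\it wave point} of amplitude $\eps$ and frequency $\omega$ if
\be
|\Rm(x)|_T\ge\eps\omega^2,
\label{wp1}
\ee
and if, along every curve from $x$ of $g_T$-length less than $1/\omega$,
\be
|\nabla\Rm|_T\le\eps\omega^3,\qquad|\nabla T|_T\le\omega.
\label{wp2}
\ee
The definition involves no coordinates, phase or direction of propagation. It says that the curvature is at least that of a wave of amplitude $\eps$, and varies no faster than that of such a wave at frequency $\omega$. Every event at which $\Rm\ne0$ is a wave point for some rational $\eps$ and $\omega$: it suffices to take $\omega$ large and $\eps\omega^2$ close to $|\Rm(x)|_T/2$.

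Consider now a chart $(t,\vec x)$ whose range contains the cube $Q_R=[-R,R]^4$, with $t$ increasing to the future. Let $|Y|$ be the Euclidean norm of the components of a vector $Y$. The chart is called {\it $\Lambda$-regular}, with $\Lambda\ge1$, if on $Q_R$
\be
\Lambda^{-1}|Y|\le|Y|_T\le\Lambda|Y|,\qquad g_{00}\le-\Lambda^{-2},\qquad g^{00}\le-\Lambda^{-2}.
\label{reg}
\ee
The constant $\Lambda$ may be as large as we please, and nothing is required of the derivatives of $g_{\mu\nu}$. The deviation from Minkowski spacetime is measured by
\be
\delta=\sup_{Q_R}\ \sup_{|Y|=1}\left|(g_{\mu\nu}-\eta_{\mu\nu})Y^\mu Y^\nu\right|\le\Lambda^2+1.
\label{delta}
\ee
From now on, $c$ and $C$ denote positive constants that depend only on $\Lambda$, and may change from line to line.

\subsection{The Growth Law}

Our main result, proved in section~\ref{sec:effects}, is the following.

\begin{quote}
{\bf Theorem.} {\it Suppose that $\Ric(Y,Y)\ge0$ for all timelike $Y$, as is the case in vacuum. Let a $\Lambda$-regular chart cover $Q_R$, with $\omega R\ge1$. If wave points of amplitude $\eps$ and frequency $\omega$ fill a fraction $f$ of the coordinate volume of $Q_{R/2}$, then}
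\be
\delta\ \ge\ c\,f\,\min\left\{(\eps\omega R)^2,\ (\eps\omega R)^{1/22}\right\}.
\label{main}
\ee
\end{quote}

No curvature bound is assumed away from the wave points. Since $\delta\le C$, Eq.~(\ref{main}) limits the size of the chart:
\be
f\le C(\eps\omega R)^{-1/22},\qquad\mbox{that is,}\qquad R\le\frac{C}{f^{22}\,\eps\omega}.
\label{size}
\ee
Substituting this back gives $\delta\ge cf^{45}(\eps\omega R)^2$. At fixed $f$, therefore, the growth is at least quadratic for as long as the chart exists.

The theorem also limits the linear approximation. Suppose that the exact metric has the size of a linear wave, $\delta\le a\eps$, with $a\eps<cf$. Then (\ref{main}) forces $\eps\omega R<1$, and hence
\be
\omega R\le C\sqrt{a/f\eps}.
\label{linear}
\ee
No choice of gauge extends the approximation beyond this number of wavelengths.

\subsection{Optimality}

In the metric (\ref{rosen}) take $T=\partial_t$ and
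\be
\beta=\eps\,\chi(u/d)\cos\omega u,\qquad 1/\omega\le d\le R,
\ee
where $\chi$ is a fixed smooth function, equal to one on $[-1,1]$ and supported in $[-2,2]$. Let $L=1$ ahead of the wave, and suppose that $\eps^2\omega^2dR$ is below a small absolute constant. For $|u|\le4R$, Eq.~(\ref{Leq}) gives
\be
|L'|\le C\eps^2\omega^2d,\qquad|L-1|\le C\eps^2\omega^2dR.
\ee
The chart is thus regular, with an absolute $\Lambda$. By (\ref{curv}), $|A|\ge\eps\omega^2/4$ wherever $|u|\le d$ and $|\cos\omega u|\ge1/2$. Furthermore, $|\nabla\Rm|_T$ is a constant multiple of $|A'|\le C\eps\omega^3$, and $|\nabla T|_T\le C\omega$.

These events are therefore wave points, with amplitude and frequency equal to fixed multiples of $\eps$ and $\omega$. They fill a fraction $f$ comparable to $d/R$, so that
\be
\delta\le C\left[\eps+f(\eps\omega R)^2\right].
\ee
In the range $\eps\omega R\le c$, as soon as the second term dominates the linear wave, the bound (\ref{main}) is attained up to a constant, simultaneously in $f$, $\eps$, $\omega$ and $R$. The choice $d=R$ shows that the size $1/\eps\omega$ in (\ref{size}) is attained as well.

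\subsection{Persistent Waves}

The linear theory admits waves that fill all of spacetime with bounded amplitude, such as standing waves and stochastic backgrounds. The exact theory does not.

\begin{quote}
{\bf Corollary.} {\it Consider vacuum metrics on ${\mathbb R}^4$ for which $g_{\mu\nu}$ and $g^{\mu\nu}$ are bounded, and $g_{00}$ and $g^{00}$ are bounded above by a negative constant.

(i) If the components of such a metric, with their derivatives up to third order, are almost periodic on ${\mathbb R}^4$, then it is flat.

(ii) If a random metric of this class has a translation-invariant law, then it is flat almost surely.}
\end{quote}

To see this, take $T$ parallel to $\partial_t$. The metric $g_T$ is bounded and has determinant $|\det g|\ge\mbox{const}>0$, so the chart is $\Lambda$-regular on all of ${\mathbb R}^4$ for some $\Lambda$. By (\ref{size}), for each $\eps$ and $\omega$, the fraction $f_R$ of wave points in $Q_{R/2}$ tends to zero as $R\to\infty$.

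In case (i), suppose that $\Rm(x_0)\ne0$. Choose $\eps$ and $\omega$ so that the three inequalities (\ref{wp1}) and (\ref{wp2}) hold strictly on the closed coordinate ball of radius $2\Lambda/\omega$ about $x_0$. They then hold on its translates by all sufficiently good almost periods, which form a relatively dense set. The concentric balls of half the radius consist of wave points. Hence $f_R$ is bounded below for large $R$, a contradiction.

In case (ii), the constant $\Lambda$ may depend on the realization. By translation invariance, the expectation of $f_R$ is the probability that the origin is a wave point. By dominated convergence this probability is zero. Letting $\eps$ and $\omega$ run over the rationals gives $\Rm(0)=0$ almost surely. The same holds at all rational points, and so everywhere.

Boundedness cannot be dropped, since exact plane waves with periodic curvature exist on all of ${\mathbb R}^4$ in Brinkmann coordinates.

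\section{Effects on Free Particles}
\label{sec:effects}

\subsection{The Geodesic Deviation Equation}

We begin by choosing a region in which to release the particles. Put $v_0=1/(6\Lambda^4)$ and $v_1=3\Lambda^4$. The conditions (\ref{reg}) imply
\begin{align}
&g(Y,Y)\le-1/(2\Lambda^2)&&\mbox{for }Y=(1,\vec v)\mbox{ with }|\vec v|\le v_0,\label{inner}\\
&|Y|<v_1|Y^0|&&\mbox{for causal }Y.\label{outer}
\end{align}
The first follows from $|g(Y,Z)|\le\Lambda^2|Y||Z|$. For the second, let $n$ be the unit normal to the surfaces of constant $t$. Then $|g(n,Y)|\le\Lambda|Y^0|$ and $|g(n,T)|\le\Lambda^2$, while $|Y|_T\le\sqrt2\,|g(Y,T)|\le2\sqrt2\,|g(Y,n)|\,|g(n,T)|$.

Let $H=6+11/v_0$, and let $N$ be the least integer not less than $v_1(H+2)$. Divide $Q_{R/2}$ into $N^4$ equal cubes. In one of them the wave points fill a fraction at least $f$. Take its center as origin, and its half-side $R/2N$ as unit of length. This leaves $\eps$ and the components $g_{\mu\nu}$ unchanged, and replaces $\omega$ by $\omega R/2N\ge1/2N$.

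In the new units, write $B_k=[-k,k]^4$. The chart is regular on $B_N$, and wave points fill a fraction at least $f$ of $B_1$. It is enough to prove (\ref{main}) with $\eps\omega$ in place of $\eps\omega R$. Coordinate volume and metric volume agree up to factors $C$.

The diamond
\be
D=\{\,|\vec x|<v_1(H+2-|t|)\,\}\subset B_N
\ee
is globally hyperbolic. Indeed, by (\ref{outer}), causal curves of $g$ are causal for the flat metric with speed of light $v_1$, so that $t=0$ is a Cauchy surface. All causal notions will refer to $D$. It contains $B_5$, as well as the cube of {\it sources}
\be
P=B_1-(H,0,0,0).
\ee
For $p\in P$ and $x\in B_5$, the vector $X=x-p$ satisfies $|\vec X|\le v_0X^0$. Let $\tau(x)$ be the greatest proper time from $p$ to $x$. From (\ref{inner}) and (\ref{outer}), $c\le\tau\le C$ on $B_5$.

We use the following standard facts about globally hyperbolic spacetimes~\cite{BEE,TG,McCann}. The function $\tau$ is locally Lipschitz on $I^+(p)$. It is smooth on an open subset $\Omega_p$ of full measure, the complement of the cut locus, and the set of pairs $(p,x)$ with $x\in\Omega_p$ is open. The set $\Omega_p$ is the diffeomorphic image, under $(s,U)\mapsto\exp_p(sU)$, of the region $0<s<s_*(U)$. Here $U$ runs over the future unit vectors at $p$, and $s_*$ is the time at which the geodesic ceases to maximize or leaves $D$. On $\Omega_p$ we have $\tau=s$, and the four-velocity, also denoted $U$, is $-\nabla\tau$.

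These geodesics describe particles ejected from $p$ with all velocities. In a parallel frame orthogonal to $U$, their deviation vectors obey $\xi''=-E\xi$, where $E=\Rm(\cdot,U,\cdot,U)$ is the tidal matrix and a prime now means $d/ds$. The symmetric matrix $K=\nabla U$ satisfies
\be
K'+K^2+E=0,\qquad K=I/s+O(s).
\ee
Subtracting the flat value, we define the {\it strain rate} $S$ and the {\it convergence} $w$ by
\be
S=K-I/s,\qquad w=-\mathrm{tr}\,S.
\ee
With $|\cdot|$ denoting the Hilbert--Schmidt norm on matrices, they obey
\begin{align}
(s^2S)'&=-s^2(S^2+E),\label{ric}\\
(s^2w)'&=s^2\left(|S|^2+\Ric(U,U)\right)\ge s^2|S|^2.\label{ray}
\end{align}
The second is the Raychaudhuri equation. It shows that $s^2w$ is nonnegative and nondecreasing. The volume element is
\be
d\mathrm{vol}=s^3j\,ds\,dU,\qquad j'=-wj,\qquad j(0)=1,
\label{polar}
\ee
so that $j$ is nonincreasing and at most one. Finally, the Lorentz factor $\gamma=-g(U,T)$ satisfies $|U|_T\le\sqrt2\,\gamma$.

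\subsection{First--Order Effects}

We first show that a wave strains the particles coming from most sources. Fix a wave point $x\in B_1$ and a number $M\ge1$.

In an orthonormal frame $e_a$ at $x$, with $e_0=T$, write $U=\gamma(T+\vec v)$, where $|\vec v|<1$. The functions
\be
\Pi_{ab}(\vec v)=\Rm(e_a,T+\vec v,e_b,T+\vec v)
\ee
are polynomials of degree at most two. The projection of $e_a$ orthogonal to $U$ has length at most $\gamma$, whence $|\Pi_{ab}|\le|E|$. By homogeneity and polarization, these polynomials determine the Riemann tensor. One of them, say $\Pi$, therefore has supremum at least $c|\Rm(x)|_T\ge c\eps\omega^2$ on the unit ball.

The Remez inequality of Brudnyi and Ganzburg~\cite{BG} implies that, for a nonzero polynomial of degree at most two on the unit ball of ${\mathbb R}^3$, the set where $|\Pi|\le\kappa\sup|\Pi|$ has measure at most $C\kappa^{1/2}$. Since $dU=\gamma^4d^3v$, the velocities for which
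\be
\gamma\le M\quad\mbox{and}\quad|E|<\alpha\eps\omega^2
\label{blind}
\ee
form a set of measure at most $CM^4\alpha^{1/2}$.

A source with $x\in\Omega_p$ has the form $p=\exp_x(-sU)$, with $s\le C$, along a maximizing geodesic. By the time reverse of (\ref{polar}), the Jacobian of this map is at most $s^3$. The sources for which (\ref{blind}) holds thus also have volume at most $CM^4\alpha^{1/2}$. Choosing
\be
\alpha=c_1M^{-8},
\ee
with $c_1=c_1(\Lambda)\le1$ small, we conclude that {\it (\ref{blind}) holds for at most half of the sources}.

Consider next a source such that $x\in\Omega_p$ and, at $x$, we have $\gamma\le M$ and $|E|\ge\alpha\eps\omega^2$. Follow the particle backwards from $x$ for a proper time
\be
\ell=c_2\,\alpha M^{-5}/\omega,
\ee
with $c_2=c_2(\Lambda)\le1/4$ small. As long as (\ref{wp2}) applies, $|\gamma'|=|g(U,\nabla_UT)|\le2\omega\gamma^2$, so that $\gamma\le2M$. The $g_T$-length traveled is then at most $2\sqrt2M\ell<1/\omega$. By continuity, both statements hold on the whole segment. As $\omega\ge1/2N$, we may choose $c_2$ so that the segment lies in $B_2$ and $\ell\le\tau(x)/2$.

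Unit vectors orthogonal to $U$ have $g_T$-norm at most $\sqrt2\,\gamma$. Hence $|E'|\le CM^5\eps\omega^3$, and for small $c_2$ the matrix $E$ changes by at most $\alpha\eps\omega^2/2$ along the segment. The constant matrix $e=E(x)/|E(x)|$ therefore satisfies $\mathrm{tr}(eE)\ge\alpha\eps\omega^2/2$ there.

Let $\zeta$ be the symmetric tent function of height one on the segment. Equation (\ref{ric}) gives
\be
\int\zeta s^2\,\mathrm{tr}(eE)\,ds=\int\zeta's^2\,\mathrm{tr}(eS)\,ds-\int\zeta s^2\,\mathrm{tr}(eS^2)\,ds.
\ee
If $\sigma^2$ denotes the mean of $|S|^2$ on the segment, it follows that $\alpha\eps\omega^2\ell\le C(\sigma+\ell\sigma^2)$. Because $\alpha\eps\omega^2\ell^2\le1$, this implies $\sigma\ge c\alpha\eps\omega^2\ell$, that is,
\be
\frac1\ell\int_{\tau(x)-\ell}^{\tau(x)}|S|^2\,ds\ \ge\ c\,M^{-42}\,\eps^2\omega^2.
\label{lower}
\ee
The strain rate is thus at least of order $\eps\omega$. By (\ref{ray}), each such passage increases $s^2w$, and no later wave can undo the increase.

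\subsection{Second--Order Effects}

We now show that the convergence is controlled by $\delta$ alone. Fix $p\in P$, and let $\tau_0=\sqrt{-\eta(X,X)}$ be the flat proper time.

The straight segment from $p$ to $x\in B_5$ gives $\tau^2\ge\tau_0^2-\delta|X|^2$. On the other hand, by (\ref{outer}), the tangent $Y=(1,\vec v)$ of any causal curve satisfies $-g(Y,Y)\le1-|\vec v|^2+\delta v_1^2$. The Cauchy--Schwarz inequality then gives $\tau^2\le\tau_0^2+\delta v_1^2(X^0)^2$. Consequently, on $B_5$,
\be
|\tau-\tau_0|\le C\delta,\qquad\big|\,\|X\|-\tau_0\big|\le C\delta,
\label{tau}
\ee
where $\|X\|=\sqrt{-g_x(X,X)}\ge c$. For $k=2,3,4$, fix smooth functions $0\le\psi_k\le1$, equal to one on $B_k$ and supported in the interior of $B_{k+1}$.

\paragraph{Fast particles.} Let $\vartheta$ be the hyperbolic angle between $U$ and $X$. Then $X^\mu\partial_\mu\tau=\|X\|\cosh\vartheta$ almost everywhere, whereas $X^\mu\partial_\mu\tau_0=\tau_0$. An integration by parts and (\ref{tau}) give
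\be
\int\psi_4\|X\|(\cosh\vartheta-1)\,d^4x
=\int\left[\psi_4(\tau_0-\|X\|)-(\tau-\tau_0)\,\partial_\mu(\psi_4X^\mu)\right]d^4x\le C\delta.
\ee
The angle between $X$ and $T$ is bounded, so $\gamma\le C_1\cosh\vartheta$ for some $C_1(\Lambda)\ge1$. Put $M_0=2C_1$. Where $\gamma>M_0$ we have $\cosh\vartheta>2$, and hence $\gamma\le M_0(\cosh\vartheta-1)$. It follows that
\be
\int_{B_4\cap\{\gamma>M_0\}}\gamma\dv\le C\delta.
\label{fast}
\ee
In particular, the partial derivatives of $\tau$, which are bounded by $C\gamma$, have integral at most $C$ over $B_4$.

\paragraph{Convergence.} Consider
\be
m=\int\left(U^\mu\partial_\mu\psi_3+\frac{3\psi_3}{\tau}\right)d\mathrm{vol}
=\int\left(-g^{\mu\nu}\partial_\mu\tau\,\partial_\nu\psi_3+\frac{3\psi_3}{\tau}\right)\sqrt{-g}\,d^4x.
\ee
By (\ref{reg}) and (\ref{delta}), $\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}+O(\delta)$ and $\sqrt{-g}=1+O(\delta)$. The bound just obtained on $\partial\tau$ lets us make these replacements at a cost $O(\delta)$. Integrating by parts and using (\ref{tau}),
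\be
m=\int\left(\tau_0\,\Box\psi_3+\frac{3\psi_3}{\tau_0}\right)d^4x+O(\delta)=O(\delta),
\ee
because the flat d'Alembertian gives $\Box\tau_0=-3/\tau_0$. Observe that the metric has never been differentiated.

In the coordinates (\ref{polar}), the same quantity is
\be
m=\int dU\int_0^{s_*}(s^3\psi_3)'j\,ds=\int\psi_3w\dv+\nu(\psi_3),
\qquad
\nu(\psi)=\int dU\,\lim_{s\uparrow s_*}s^3\psi j.
\ee
The limit exists since $j$ is monotone, and it is zero for a geodesic that leaves $D$. The term $\nu$ is the flux of particles into the cut locus. It is nonnegative, as is $w$, and so
\be
\int\psi_3w\dv+\nu(\psi_3)\le C\delta.
\label{conv}
\ee

\paragraph{Strain.} The function $|S|^2$ need not be integrable near a caustic, so we truncate. For $\lambda\ge1$, let $F=\min(w,\lambda)$. By (\ref{ray}), along each geodesic and for almost every $s$,
\be
F'+3F/s\ \ge\ {\bf 1}_{\{w<\lambda\}}|S|^2.
\ee
Since $(s^3j\psi_2F)'=s^3j\left[\psi_2(F'+3F/s)+F\psi_2'-\psi_2Fw\right]$, integration over $s$ and $U$ gives
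\be
\int_{\{w<\lambda\}}\psi_2|S|^2\dv\le\lambda\,\nu(\psi_2)+\lambda\int\psi_2w\dv+C\int_{B_3}F\gamma\dv.
\ee
The first two terms are bounded by (\ref{conv}), as $\psi_2\le\psi_3$. In the third we use $F\gamma\le M_0w+\lambda\gamma{\bf 1}_{\{\gamma>M_0\}}$, together with (\ref{conv}) and (\ref{fast}). The result is
\be
\int_{B_2\cap\{w<\lambda\}}|S|^2\dv\le C\lambda\delta.
\label{upper}
\ee

In the original units, (\ref{conv}) says that the mean convergence is at most $C\delta/R$. Equation (\ref{upper}), with $\lambda=1$, says that the root mean square strain rate is at most $C\sqrt\delta/R$, outside a fraction $C\delta$ of the volume. The bound on the trace of the strain rate is thus of second order relative to the bound on the strain rate itself.

\subsection{Proof of the Growth Law}

Let $M\ge M_0$. For each source $p$, let $G_p$ be the set of wave points $x\in B_1\cap\Omega_p$ at which
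\be
\gamma\le M,\qquad w<M/4,\qquad|E|\ge\alpha\eps\omega^2.
\ee
Among the pairs formed by a source and a wave point of $B_1$, those satisfying (\ref{blind}) make up at most one half. By (\ref{fast}) and (\ref{conv}), those with $\gamma>M$ or $w\ge M/4$ have measure at most $C\delta/M$. Therefore
\be
f\le\frac{C\delta}{M}+C\int_P\mathrm{vol}(G_p)\,d^4p.
\label{count}
\ee

For $0\le r\le\ell$, move each point of $G_p$ backwards along its geodesic by a proper time $r$. This map is injective, and its image lies in $B_2$. The image also lies in $\{w<M\}$, because $s^2w$ is nondecreasing and $r\le\tau/2$. Since $j$ is nonincreasing, the map multiplies volumes by a factor of at least $1/8$. Integrating (\ref{lower}) over $G_p$, and using (\ref{upper}) with $\lambda=M$, we get
\be
c\,M^{-42}\eps^2\omega^2\,\mathrm{vol}(G_p)\le8\int_{B_2\cap\{w<M\}}|S|^2\dv\le CM\delta.
\ee
Substitution in (\ref{count}) yields
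\be
f\le C\delta\left(\frac1M+\frac{M^{43}}{\eps^2\omega^2}\right).
\ee
If $\eps\omega\le1$, the choice $M=M_0$ gives $f\le C\delta(\eps\omega)^{-2}$. If $\eps\omega\ge1$, the choice $M=M_0(\eps\omega)^{1/22}$ gives $f\le C\delta(\eps\omega)^{-1/22}$. This proves (\ref{main}).

\section{Final Remarks}

Reference~\cite{APRV} argued that a wave which transports its own source cannot be represented by a linear solution. The growth law gives this argument a precise form, valid for exact solutions without symmetry. The correction that no gauge can remove is of size $f(\eps\omega R)^2$, and the linear description must fail at the scale (\ref{linear}). The accompanying effect on free particles is a cumulative convergence. The longitudinal oscillation proposed there is absent, as the exact plane wave already shows.

The law also bears on the claim of Ref.~\cite{APRV} that second-order terms can fall off as $1/r$. Suppose that, at distance $r$ from a source, wave points of amplitude $\eps=b/r$ fill a shell of thickness $d\le r$, with $b\omega\le1$. On a regular cube of size comparable to $r$ that the shell crosses, $f$ is of order $d/r$, and (\ref{main}) gives $\delta\ge c\,b^2\omega^2d/r$. The numerator is of the order of the radiated energy. A lower bound that is quadratic in the amplitude and falls off as $1/r$ therefore holds in every regular chart.

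The method has antecedents in comparison geometry. The positivity of the two terms in (\ref{conv}) is the d'Alembert comparison theorem, which goes back to Eschenburg~\cite{Esch} and is known across the cut locus~\cite{Beran,Braun}. The passage from that comparison to a mean square bound on a Hessian follows an idea of Cheeger and Colding~\cite{CC} in the Riemannian case. The splitting theorem~\cite{Esch,Gal89} is the qualitative statement that an infinite maximizing timelike geodesic forces a globally hyperbolic vacuum spacetime to be flat. A quantitative version has been proved under a sectional curvature bound~\cite{GGM}, where it is also shown that the direct analog of the Cheeger--Colding theorem fails for Ricci-flat spacetimes. Our estimates hold in the mean, and do not conflict with that example. The behavior of curvature bounds under uniform approximation is studied in Refs.~\cite{MRS,MY}. To our knowledge, the bounds (\ref{conv}) and (\ref{upper}), linear in $\delta$, and the growth law derived from them, have not appeared before.

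Two limitations should be noted. We have not sought the best constants. Also, the exponent $1/22$ is a product of the proof, and matters only for sparse waves in regions larger than $1/\eps\omega$. The example of section~3.3 is compatible with the exponent 2 in that range too. Whether $\delta\ge cf(\eps\omega R)^2$ holds there remains open.

\end{document}
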